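\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof that the height of knots is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair and Ozawa proved that the height and the min-height of a Blair--Tomova knot do not change when a two-bridge summand is added. Their proof depends on the reimbedding theory of Scharlemann and Schultens.

We replace that theory by a direct construction. We cut the exterior of a swallow-follow torus into products and reglue each product once, so that a longitude bounds a disk. The construction uses only elementary Morse theory and the classification of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $h:S^3\to\mathbb{R}$ be the standard height function. We identify the complement of its two poles with $S^2\times\mathbb{R}$, so that $h$ is the second coordinate. Our subject is what $h$ can detect about a summand of a knot.

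\subsection{Height of knots}

Schubert \cite{S} showed that the bridge number, reduced by one, is additive under connected sum. Scharlemann and Thompson \cite{ST} proposed a family of knots for which the analogous formula for Gabai's width \cite{G} should fail, and Blair and Tomova \cite{BT} confirmed this for infinitely many of them. Blair and Ozawa \cite{BO} then used the same knots to disprove the additivity of height, which had been conjectured in \cite[Conjecture 3.5]{O}.

A \emph{position} of a knot type $K$ is a representative $\gamma\subset S^2\times\mathbb{R}$ on which $h$ is Morse with distinct critical values. Choose a level sphere between each two consecutive critical values, and list the numbers of points in which these spheres meet $\gamma$. We call this list the \emph{profile} of $\gamma$. Its sum is the \emph{width} $w(\gamma)$. Its local maxima correspond to the \emph{thick levels} of $\gamma$, and its interior local minima to the \emph{thin levels}.

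The width $w(K)$ is the least width of a position of $K$, and a position attaining it is \emph{thin}. The \emph{height} $ht(K)$ and the \emph{min-height} $ht_{\min}(K)$ are the largest and the smallest number of thick levels in a thin position of $K$.

Let $\mathcal{K}$ be the infinite class of knots constructed in \cite{BT} by placing suitable braids in the Scharlemann--Thompson diagram. We describe the shape of this diagram in Subsection \ref{sub:main}. The braids are chosen so that the following holds.

\begin{theorem}[{\cite[Theorems 12.1 and 12.2]{BT}; see also \cite[Subsection 2.1]{BO}}]\label{BT}
For $K\in\mathcal{K}$, the defining diagram is a thin position, of width $134$. Every thin position of $K$ has three thick levels, of width $10$, and two thin levels, of width $4$.
\end{theorem}

Our aim is a simpler proof of the main theorem of \cite{BO}.

\begin{theorem}[Blair--Ozawa]\label{main}
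If $K\in\mathcal{K}$ and $K_2$ is a two-bridge knot, then
\[
ht(K\# K_2)=ht(K)=3 \quad\text{and}\quad ht_{\min}(K\# K_2)=ht_{\min}(K)=3.
\]
\end{theorem}

Every position has a thick level, so it follows that neither invariant is additive.

Theorem \ref{BT} concerns $K$ alone and is the property for which the class $\mathcal{K}$ was built. As in \cite{BO}, we quote it and do not reprove it. The work in Theorem \ref{main} is to control \emph{all} thin positions of the sum $K\# K_2$. We do this from first principles.

\subsection{Removing a summand}

The control comes from the following statement.

\begin{theorem}\label{remove}
For any knots $K$ and $J$, every position of $K\# J$ has the same profile as some position of $K$.
\end{theorem}

This result is due to Scharlemann and Schultens \cite[Corollaries 5.4 and 6.3]{SS}; it is the proof that is new. They obtain it from a reimbedding theorem for handlebodies of arbitrary genus, which rests on a theory of unknotted graph complements, a special embedding of bipartite graphs, and a study of braid equivalence. That theorem is the one invoked in \cite{BO}.

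We use none of this theory. Instead of recognizing the whole exterior of a solid torus, we make one longitude bound a disk. The longitude can be chosen to cross each relevant level circle at most once. The only data on a level surface are then pairings of distinct boundary circles by arcs, and any two such systems of arcs with the same pairing differ by a diffeomorphism.

Several ingredients have earlier sources. The braid moves used below, and the role of separating level surfaces, come from \cite{SS}. Loops that follow the level structure of a companion torus appear in work of Zupan \cite{Z} and of Guo and Li \cite{GL}. Coward and Hass \cite[Proposition 3.1]{CH} prove that a solid torus is unknotted by sweeping out a disk with arcs, in a different setting. The first half of the proof of Lemma \ref{arcs} is the change of coordinates principle \cite[Section 1.3]{FM}.

\section{Proof of theorems}

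We begin with two elementary observations. Corners are smoothed without comment.

Let $V\subset S^2\times\mathbb{R}$ be a solid torus, let $\Sigma=S^2\times\{r\}$ be transverse to $\partial V$, and let $\varphi$ be an orientation-preserving diffeomorphism of $\Sigma$ that is the identity near $V\cap\Sigma$. The formula
\[
f(x,t)=\begin{cases}(x,t) & (t\ge r),\\ (\varphi(x),t) & (t\le r)\end{cases}
\]
defines an orientation-preserving embedding of $V$, called a \emph{braid move}. It preserves $h$, and hence the profile of every knot in $V$. It changes the exterior of $V$ by cutting along $\Sigma$ and regluing by $\varphi$.

Next, suppose that a knot $\gamma\subset\operatorname{int}V$ crosses some meridian disk of $V$ exactly once. Cutting $V$ along that disk leaves a ball containing a knotted arc. Let $K$ be the knot type of this arc. The boundary of the ball is a decomposing sphere, so for every orientation-preserving embedding $f:V\to S^3$,
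\begin{equation}\label{sum}
f(\gamma)\ \text{ has type }\ K\,\#\,(\text{core of }f(V)).
\end{equation}

\subsection{Proof of Theorem \ref{remove}}

The first lemma says how to reglue a single product. An \emph{arc system} is a finite set of disjoint properly embedded arcs.

\begin{lemma}\label{arcs}
Let $P$ be a compact connected planar surface, and let $E\subset\partial P$ contain at most one point of each boundary circle. Let $M^+$ and $M^-$ be arc systems in $P$ with $\partial M^+=\partial M^-=E$. Then there is a diffeomorphism $\varphi$ of $P$, equal to the identity near $\partial P$, such that the closed curves
\[
\bigl(M^+\times\{1\}\bigr)\cup\bigl(E\times[-1,1]\bigr)\cup\bigl(\varphi(M^-)\times\{-1\}\bigr)
\]
bound disjoint properly embedded disks in $P\times[-1,1]$.
\end{lemma}

\begin{proof}
Each of $M^\pm$ pairs off the points of $E$. An arc joining two different boundary circles does not separate. So cutting $P$ along any arc system with boundary $E$ leaves a connected planar surface, with one boundary circle for each arc and one for each circle of $\partial P$ that misses $E$. By the classification of surfaces, two arc systems with the same pairing are therefore related, up to isotopy rel $E$, by a diffeomorphism that is the identity near $\partial P$.

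It thus suffices to find \emph{some} arc systems $N^\pm$, with the same pairings as $M^\pm$, for which the conclusion holds with $\varphi=\mathrm{id}$. Indeed, if $\psi^\pm$ carries $M^\pm$ to $N^\pm$, we can take $\varphi=(\psi^+)^{-1}\psi^-$.

The two pairings divide $E$ into cycles whose steps alternate between $+$ and $-$. Draw disjoint polygons in $S^2$, one for each cycle, and label their vertices in order by the points of the cycle. (A cycle of length two gives a bigon.) At each vertex, delete a small open disk whose closure touches the polygons only at that vertex. Delete one more disk, away from the polygons, for each circle of $\partial P$ that misses $E$. The resulting surface can be identified with $P$ so that each vertex is the point labelling it.

Let $N^+$ and $N^-$ consist of the $+$ sides and the $-$ sides of the polygons. The closed curve belonging to a polygon $\Pi$ lies on the boundary of the ball $\Pi\times[-1,1]$, so it bounds a properly embedded disk in that ball. These balls are disjoint.
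\end{proof}

\begin{proposition}\label{unknot}
Let $V\subset S^2\times\mathbb{R}$ be a solid torus such that $h$ is Morse on $T=\partial V$, with distinct critical values. Suppose that a meridian $\mu\subset T$ of $V$ lies in a regular level. Then $V$ can be unknotted by braid moves.
\end{proposition}

\begin{proof}
Let $X=S^3-\operatorname{int}V$, and let $c_1<\dots<c_n$ be the critical values of $h|_T$. Choose $r_i\in(c_i,c_{i+1})$ so that $\mu$ lies at one of the levels $r_i$. For a small $\varepsilon>0$, put
\[
s_i=\begin{cases}
c_i+\varepsilon & \text{if $X$ lies below $T$ near the critical point at height $c_i$,}\\
c_i-\varepsilon & \text{if $X$ lies above $T$ there.}
\end{cases}
\]
Thus $s_1<r_1<s_2<\dots<r_{n-1}<s_n$. Call the components of the surfaces $X\cap h^{-1}(s_i)$ \emph{walls}, and the components of the sets $X\cap h^{-1}[s_i,s_{i+1}]$ \emph{blocks}.

\medskip
\noindent\emph{Step 1. Each block is a product.}
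As the level rises from $r_i$ to $s_{i+1}$, it passes at most one critical point of $T$. If it passes one, then $X$ lies below $T$ there, so the level surface of $X$ only shrinks: a disk component vanishes, a hole opens, or the surface is cut along an arc. Hence $X\cap h^{-1}[r_i,s_{i+1}]$ is a collar on $X\cap h^{-1}(r_i)$, possibly with a dent in its top, and is homeomorphic to that collar. The same holds as the level falls from $r_i$ to $s_i$.

So each block $Y$ is homeomorphic to $P\times[-1,1]$, where $P=P\times\{0\}$ is a component of some $X\cap h^{-1}(r_i)$. In particular, $\partial P$ divides $\partial Y$ into an upper and a lower half, each a copy of the planar surface $P$.

\medskip
\noindent\emph{Step 2. A longitude.}
Consider the circles in which $T$ meets the levels $r_i$ and $s_i$, and their dual graph. Since $\mu$ does not separate $T$, its edge lies on an embedded cycle of this graph. Following that cycle, we obtain a simple closed curve $\ell\subset T$ which \emph{crosses $\mu$ once and each of the other circles at most once}. It is a longitude of $V$. The parts of $T$ below $s_1$ and above $s_n$ are disks, whose boundaries cannot be crossed exactly once, so $\ell$ lies in the union of the blocks.

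\medskip
\noindent\emph{Step 3. Cutting the longitude into curves on the blocks.}
The group $H_1(X)$ is generated by $\mu$, which misses the walls. Hence every wall separates $X$. Fix a point $o\in\ell$ off the walls, and for a wall $Q$ let $X_Q$ be the closed side of $Q$ not containing $o$. Call the arcs of $\ell\cap X_Q$ the \emph{excursions} beyond $Q$. Their endpoints are the points of $\ell\cap Q$, and these lie on distinct circles of $\partial Q$. We can therefore choose an arc system in $Q$ that joins the two ends of each excursion beyond $Q$. Do this in every wall, and call the resulting arcs \emph{chords}.

The walls are disjoint, connected and separating, so any two of the sets $X_Q$ are nested or disjoint. Hence any two excursions are nested or disjoint. If we regard $\ell$ as the boundary of an abstract round disk $\Delta$ and draw the chords as straight segments, it follows that these segments are disjoint. They cut $\Delta$ into smaller disks, which we call \emph{faces}.

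The boundary of a face is a simple closed curve $C$ in $X$, made of chords and subarcs of $\ell$. At a chord in $Q$, the two adjacent subarcs of $C$ lie on the same side of $Q$, because both are inside the corresponding excursion or both are outside it. So $C$ lies on the boundary of a single block. The two faces adjacent to a chord belong to the blocks on opposite sides of its wall. Thus the curves belonging to any one block are disjoint.

\medskip
\noindent\emph{Step 4. Filling the curves with disks.}
Fix a block $Y\cong P\times[-1,1]$. We claim that every curve $C$ belonging to $Y$ meets $\partial P$. If $C$ contains no chord, then $C=\ell$, which crosses $\mu$, and so $\mu\subset\partial P$. Otherwise, let $c$ be a boundary circle of a wall that contains an endpoint of a chord of $C$. By Step 2, $C$ crosses $c$ exactly once in $\partial Y$. If $C$ missed $\partial P$, then $C$ and $c$ would lie in the same half of $\partial Y$. This is impossible, because that half is planar.

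Consequently $\partial P$ cuts the curves belonging to $Y$ into an arc system $M^+$ in the upper half of $\partial Y$ and an arc system $M^-$ in the lower half. Their common boundary $\ell\cap\partial P$ has at most one point on each circle, by Step 2. By Lemma \ref{arcs}, we can cut $Y$ along $P$ and reglue, by a diffeomorphism that is the identity near $\partial P$, so that these curves bound disjoint properly embedded disks. Extended by the identity over the level sphere containing $P$, this diffeomorphism defines a braid move on $V$.

Perform this move for every block. The regluings take place in the interiors of different blocks, so they do not affect one another, the curve $\ell$, or the chords. In the new exterior we have one disk for each face. These disks have disjoint interiors and meet along the chords exactly as the faces do. Their union is an embedded copy of $\Delta$ bounded by $\ell$. Since $\ell$ is isotopic in $V$ to the core, the reimbedded solid torus is unknotted.
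\end{proof}

\begin{proof}[Proof of Theorem \ref{remove}]
Let $\gamma$ be a position of $K\# J$, and let $B$ be a ball meeting $\gamma$ in a knotted arc of type $K$. After pushing $\partial B$ along arcs disjoint from $\gamma$, we may assume that $B$ misses the poles. Let $V$ be the swallow-follow solid torus obtained by attaching to $B$ a thin tube around $\gamma-\operatorname{int}B$. Near a regular point of this arc, we take the tube to have horizontal meridian disks, each crossed once by $\gamma$.

After a small perturbation of $\partial V$, Proposition \ref{unknot} applies. It gives a composition $f$ of braid moves such that $f(V)$ is unknotted. Then $f(\gamma)$ has the same profile as $\gamma$, and it has type $K$ by \eqref{sum}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sub:main}

The diagram defining a knot $K\in\mathcal{K}$ has two braid boxes above its middle thick level $\Sigma$ and two below. The boxes are joined in a cycle by four bundles of parallel strands crossing $\Sigma$, and one bundle is a single strand; see \cite[Section 2]{ST} and \cite[Figure 1]{BT}. Thickening the boxes and bundles gives an unknotted solid torus $W$ containing the diagram. The sphere $\Sigma$ is a two-bridge sphere for the core of $W$. It meets $W$ in four meridian disks, one of which is crossed once by the knot.

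The diagram was designed to have the following property. We include the short argument.

\begin{lemma}[{\cite[Section 2]{ST}}]\label{upper}
If $K\in\mathcal{K}$ and $K_2$ is a two-bridge knot, then $w(K\# K_2)\le w(K)$.
\end{lemma}

\begin{proof}
Both $K_2$ and the core of $W$ are unions of two trivial two-string tangles. In each case, number the four endpoints in order along the knot, starting with the ends of an upper arc. There are orientation-preserving identifications of the two upper tangles and of the two lower tangles that respect the numbering. So $K_2$ is obtained from the core of $W$ by regluing along $\Sigma$ with a diffeomorphism fixing the four points. After an isotopy fixing these points, it is the identity near $W\cap\Sigma$.

The corresponding braid move gives $W$ a core of type $K_2$. By \eqref{sum}, it turns the defining diagram of $K$ into a position of $K\# K_2$ with the same profile. That diagram is thin by Theorem \ref{BT}.
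\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma$ be any thin position of $K\# K_2$. By Theorem \ref{remove}, some position $\gamma'$ of $K$ has the same profile. By Lemma \ref{upper},
\[
w(K)\le w(\gamma')=w(\gamma)=w(K\# K_2)\le w(K).
\]
So $\gamma'$ is thin. By Theorem \ref{BT} it has three thick levels, and therefore so does $\gamma$. Thus every thin position of $K\# K_2$, like every thin position of $K$, has exactly three thick levels.
\end{proof}

\section{Remarks}

\subsection{Width and trunk}
Theorem \ref{remove} shows that any invariant defined by minimizing a function of the profile is at least as large on $K\# J$ as on $K$. For width this is the inequality $w(K\# J)\ge\max\{w(K),w(J)\}$ of \cite{SS}. For trunk, which minimizes the largest entry of the profile, it is the harder half of the formula $trunk(K\# J)=\max\{trunk(K),trunk(J)\}$ of Davies and Zupan \cite{DZ}. Both results were previously derived from the general reimbedding theorem.

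\subsection{Satellite knots}
The proof of Proposition \ref{unknot} also covers every knotted solid torus $V$ in Morse position. Some regular level contains a circle that is essential in $T$. An innermost such circle is null-homotopic in $V$ or in $X$, and since $V$ is knotted it is a meridian $\mu$.

In Step 2 we may twist $\ell$ along a nearby parallel copy of $\mu$ without changing its intersections with the chosen circles. So $\ell$ can be taken to be the preferred longitude. The braid moves then carry any satellite knot in $V$ to its pattern knot, preserving the profile. This recovers \cite[Corollary 6.3]{SS}.

\end{document}
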